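\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\PP}[1]{\P\left({#1}\right)}
\newcommand{\EE}[1]{\E\left[{#1}\right]}

\title{The total number of favourite sites of the planar simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, almost surely, $(2+o(1))\log n$ different sites have been a most visited site of the simple random walk on $\Z^2$ by time $n$.
This gives the sharp answer to the planar case of a question of Erd\H{o}s and R\'ev\'esz, for which the known bound was $O((\log n)^2)$.
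\end{abstract}

\section{Introduction}

A favourite site of a random walk is a site that has been visited at least as often as any other. Let $(S_n)_{n\geq0}$ be the simple random walk on $\Z^2$ with $S_0=0$, and set
\[
\xi(x,n):=\#\{0\leq i\leq n : S_i=x\},\qquad \xi^*(n):=\max_x\xi(x,n).
\]
The favourite sites at time $n$ form the set $\K(n):=\{x:\xi(x,n)=\xi^*(n)\}$. We are interested in the growth of
\[
\alpha(n):=\#\bigcup_{i\leq n}\K(i),\quad\text{as}\quad n\to\infty.
\]
Favourite sites were introduced in \cite{ER84} and \cite{BG}. Accounts of the subject and of its open problems can be found in \cite{ER87}, \cite{ST} and \cite{Okada}.

Erd\H{o}s and R\'ev\'esz asked how many different sites ever become favourite up to time $n$, and guessed that this number is at most a power of $\log n$. In the plane, their guess is listed as Problem 1166 in \cite{Bloom}. Our aim is to find the exact asymptotics of $\alpha(n)$.

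Let us review what is known. Erd\H{o}s and Taylor \cite{ET} showed that $\xi^*(n)$ is of order $(\log n)^2$. Their conjecture $\xi^*(n)\sim(\log n)^2/\pi$ was proved by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. Hao, Li, Okada and Zheng \cite{HLOZ} proved that $\limsup_n\#\K(n)=3$ almost surely, which is the planar counterpart of results of T\'oth \cite{Toth} and of Ding and Shen \cite{DS} on the line. Hence each large value of $\xi^*$ contributes at most three sites to $\alpha(n)$, and $\alpha(n)=O((\log n)^2)$, see \cite{Bloom}. This confirms the guess, but it does not identify the order of $\alpha(n)$, and we know of no better bound in the literature. Our main result gives the order and the constant.

\begin{thm}
\label{thm:main}
For the simple random walk on $\Z^2$, almost surely,
\[
\lim_{n\to\infty}\frac{\alpha(n)}{\log n}=2.
\]
More precisely, $\alpha(n)=2\log n+O((\log n)^{0.994})$ almost surely.
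\end{thm}

We have not tried to optimise the error term. Our second result describes the same count locally, with the maximal local time as a clock. Let $V(a,b)$ be the number of sites that belong to $\K(n)$ for some $n$ with $a\leq\xi^*(n)\leq b$.

\begin{thm}
\label{thm:poisson}
For every $t>0$, the law of $V(k,k+t\sqrt{k/\pi})-1$ converges, as $k\to\infty$, to the Poisson law with mean $t$.
\end{thm}

The constant $2$ has a simple heuristic explanation. A site that takes the lead at time $n$ receives on average about $(\log n)/\pi$ further visits before the walk leaves it for a time longer than $n$. While $\log n$ increases by one, $\xi^*$ increases by about $2(\log n)/\pi$, which takes two such sites. The difficulty is that a favourite site is surrounded by other heavily visited sites, and one has to show that the lead is rarely passed on to any of them.

For this we use the approach of Aurzada and Buck \cite{AB} to two-sided persistence of Gaussian sequences, which builds on work of Molchan \cite{Molchan}. It has two ingredients. First, seen from its maximiser, a process satisfies a persistence condition, and the probabilities of these conditions sum to one over all positions. Second, the barrier in such a condition can be moved by a change of measure. Moving it by a function $f$ costs roughly a factor $\exp(\|f\|\sqrt{2\log(1/P)})$, where $P$ is the persistence probability and $\|f\|$ is the Cameron--Martin norm, see \cite{AD}.

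In our setting, the process is the field of local times seen from a site $x$. If $x$ is favourite at some moment of a short period, this field stays below a slightly raised barrier at the start of the period. The field is not Gaussian, and we replace the Cameron--Martin shift by the insertion of additional excursions at $x$. The resulting inequality, Proposition~\ref{prop:com}, is precise enough to give the constant.

Some related ideas should be mentioned. Persistence estimates were applied to favourite sites in dimension one in \cite{BES}, and with a moving barrier in \cite{Bass}. Stopping the walk at the successive visits to a candidate site is the starting point of \cite{Toth}. For log-correlated Gaussian fields, near-maximisers at intermediate distances were excluded by perturbing the field in \cite{AZ} and \cite{DZ}. Apart from classical estimates, the only result that our proofs take from the literature is the lower bound \eqref{eq:HLOZ} for $\xi^*(n)$.

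Section 2 contains the persistence formulation, some excursion estimates and the change of measure. Theorem~\ref{thm:main} is proved in Section 3, and Theorem~\ref{thm:poisson} in Section 4.

\section{Preliminaries}

We write $c$ and $C$ for positive absolute constants whose values may change, and $(\F_n)$ for the filtration of the walk. Let $\sigma_k(x)$ be the time of the $k$-th visit to $x$, which is finite by recurrence. Set
\[
T_k:=\min_x\sigma_k(x),\qquad X_k:=S_{T_k}.
\]
Thus $X_k$ is the first site to be visited $k$ times. We call $x$ \emph{favourite at level $k$} if $x\in\K(n)$ for some $n$ with $\xi^*(n)=k$, or equivalently, if $\sigma_k(x)<T_{k+1}$. Consider the field
\[
Z_k^x(y):=\xi(x+y,\sigma_k(x))-k,\qquad y\in\Z^2\setminus\{0\}.
\]
Inequalities between fields are meant to hold at every $y\neq0$. Then $x$ is favourite at level $k$ if and only if $Z^x_k\leq0$, and $X_k=x$ if and only if $Z_k^x<0$. In particular,
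\begin{equation}
\label{eq:unity}
\sum_{x\in\Z^2}\PP{Z_k^x<0}=1\quad\text{for all } k\geq1.
\end{equation}

Let $Q$ be the law of an excursion $\gamma$, that is, of the walk run until its first return to $0$. We also write $Q(\cdot)$ for integrals with respect to $Q$. Let $|\gamma|$ be the duration of $\gamma$, and $\ell_y(\gamma)$ its number of visits to $y\neq0$. The piece of the walk between $\sigma_i(x)$ and $\sigma_{i+1}(x)$, translated by $-x$, is denoted by $\gamma_i^x$. For fixed $x$, these excursions are i.i.d.\ with law $Q$ and independent of $\F_{\sigma_1(x)}$, and
\begin{equation}
\label{eq:Z}
Z_k^x(y)=\xi(x+y,\sigma_1(x))+\sum_{i=1}^{k-1}\ell_y(\gamma_i^x)-k.
\end{equation}

We need to know the size of $T_k$. By \cite{DE},
\begin{equation}
\label{eq:return}
p(n):=Q(|\gamma|>n)=\frac{\pi}{\log n}+O\left(\frac{\log\log n}{(\log n)^2}\right).
\end{equation}
At most $n+1$ sites are visited by time $n$. Moreover, $\sigma_k(x)\leq n$ requires $\sigma_1(x)\leq n$ and $|\gamma_i^x|\leq n$ for all $i<k$. Therefore
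\begin{equation}
\label{eq:first}
\sum_x\PP{\sigma_k(x)\leq n}\leq(n+1)e^{-(k-1)p(n)}.
\end{equation}
In the other direction, Proposition 1.3 in \cite{HLOZ} shows that for every $\delta>0$, almost surely,
\begin{equation}
\label{eq:HLOZ}
\xi^*(n)\geq\frac1\pi(\log n)^2-(\log n)^{8/5+\delta}\quad\text{for all large } n.
\end{equation}
We set
\[
n_k:=\exp\left(\sqrt{\pi k}+k^{0.31}\right).
\]
Let $t:=\lceil\exp(\sqrt{\pi k}+k^{0.31}/2)\rceil$. With $\delta=0.01$, \eqref{eq:HLOZ} gives $\PP{T_k>t}\leq1/2$ for large $k$. Since $kt\leq n_k$, we can apply this to $k$ consecutive pieces of the walk and obtain
\begin{equation}
\label{eq:Tupper}
\PP{T_k>n_k}\leq2^{-k}\quad\text{for large } k.
\end{equation}
By \eqref{eq:return} and \eqref{eq:first}, the probability that $\log T_k\leq\sqrt{\pi k}-k^{0.31}$ is at most $\exp(-k^{0.31})$ for large $k$. So the Borel--Cantelli lemma yields
\begin{equation}
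\label{eq:Tk}
\log T_k=\sqrt{\pi k}+O(k^{0.31})\quad\text{almost surely.}
\end{equation}
We also record that, by \eqref{eq:return} and for large $k$,
\begin{equation}
\label{eq:pk}
p(n_k)=\sqrt{\pi/k}+O(k^{-0.69}),\qquad (n_k+1)e^{-(k-1)p(n_k)}\leq \exp(3k^{0.31}).
\end{equation}

The next proposition collects what we need about a single excursion. For $y\neq0$, let $j(y):=1+\log_2|y|$. For $r\geq1$, let $\A_r$ be the set of excursions that stay in the disc $\{|y|\leq r\}$. Note that $\A_1$ consists of the four excursions of duration two, so that $Q(\A_r)\geq Q(\A_1)=1/4$.

\begin{prop}
\label{prop:exc}
There are constants $c_0,C_0>0$ such that the following holds for all $y\neq0$ and $r\geq1$.
\begin{enumerate}
\item[(a)] We have $Q(\ell_y)=1$. If $Q'\leq4Q$ is a probability measure and $|t|\leq c_0/j(y)$, then
\[
Q'\left(e^{t\ell_y}\right)\leq\exp\left(tQ'(\ell_y)+C_0t^2j(y)\right).
\]
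\item[(b)] We have $Q(\A_r^c)\leq C_0/(1+\log_2r)$ and $Q(\ell_y\mid\A_r)\leq Q(\A_r)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two classical facts, see Chapter III in \cite{Spitzer} and Section 1.6 in \cite{Lawler}. The probability $q:=Q(\ell_y\geq1)$ satisfies $1/q=\frac4\pi\log|y|+O(1)$, and $1/Q(\A_r^c)=\frac2\pi\log r+O(1)$.

(a) By symmetry, $q$ is also the probability that the walk started at $y$ reaches $0$ before returning to $y$. Hence $Q(\ell_y=i)=q^2(1-q)^{i-1}$ for $i\geq1$. This gives $Q(\ell_y)=1$, and $Q(\ell_y^2e^{|t|\ell_y})\leq C/q\leq Cj(y)$ for $|t|\leq q/2$. The claim follows from $e^z\leq1+z+z^2e^{|z|}$.

(b) The first bound follows from the second fact above. Let $h(y)$ be the probability that the walk started at $y$ reaches $0$ without being outside the disc. Cutting an excursion at a visit to $y$ and reversing the first part, we get $Q(\ell_y\ind_{\A_r})=h(y)^2$. By symmetry, $h$ equals $Q(\A_r)$ at each of the four neighbours of $0$. Every path from $y$ to $0$ passes through one of them, so $h(y)\leq Q(\A_r)$.
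\end{proof}

We now come to the change of measure. It extends \eqref{eq:unity} from the barrier $0$ to a random barrier $M-\Delta$.

\begin{prop}
\label{prop:com}
Let $k,M\geq1$ be integers and let $n\geq1$. Let $w$ be a probability density with respect to $Q$ such that $w\leq4$ and $Q((w-1)^2)\leq v$, and let $0<s\leq v$. Let $\gamma_1',\ldots,\gamma_M'$ be i.i.d.\ with law $wQ$ and independent of the walk, and set $\Delta(y):=\sum_{i=1}^M\ell_y(\gamma_i')$. Then, with $p=p(n)$,
\begin{align*}
\sum_x\PP{\sigma_k(x)\leq n,\ Z_k^x<M-\Delta}
\leq{}&\exp\left(M\Big(p+s+\frac{3M}{k}\Big)\right)\\
&+(n+1)\exp\left(-(k-1)\Big(p+\frac{s^2}{8v}\Big)\right).
\end{align*}
\end{prop}

\begin{proof}
Call $x$ \emph{regular} if $\sum_{i<k}(w(\gamma_i^x)-1)\leq(k-1)(p+s)$.

\emph{Sites that are not regular:}
Let $t:=s/(4v)\leq1/4$. Since $e^z\leq1+z+z^2$ for $z\leq1$, we have $Q(e^{t(w-1)})\leq1+t^2v$. Since $w\geq0$, the excursions with $|\gamma|>n$ contribute at least $pe^{-t}$ to this integral. Thus
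\[
Q\left(e^{t(w-1)}\ind_{|\gamma|\leq n}\right)\leq1+t^2v-pe^{-t}\leq\exp(t^2v-p+pt).
\]
Arguing as for \eqref{eq:first} and using the exponential Markov inequality, we get
\[
\sum_x\PP{\sigma_k(x)\leq n,\ x\text{ is not regular}}\leq(n+1)\exp\left((k-1)(t^2v-p-ts)\right).
\]
As $t^2v-ts\leq-s^2/(8v)$, this is at most the second term in the claim.

\emph{Regular sites:}
Let $R:=k-1+M$ and $\beta:=p+s+3M/k$, and consider the event
\[
H_x:=\Big\{Z^x_{k+M}<0,\ \frac1R\sum_{i=1}^Rw(\gamma_i^x)\leq1+\beta\Big\}.
\]
Suppose that $x$ is regular and $Z_k^x<M-\Delta$. By \eqref{eq:Z} and $w\leq4$, both conditions in $H_x$ then hold with $\gamma'_1,\ldots,\gamma'_M$ in place of $\gamma^x_k,\ldots,\gamma^x_R$. Consequently,
\[
\PP{x\text{ is regular},\ Z_k^x<M-\Delta}\leq\E\Big[\ind_{H_x}\prod_{i=k}^{R}w(\gamma_i^x)\Big].
\]
By \eqref{eq:Z}, the event $H_x$ is invariant under permutations of $\gamma_1^x,\ldots,\gamma_R^x$. So the expectation is unchanged if the product is replaced by its average over all $M$-element subsets of $\{1,\ldots,R\}$. By Maclaurin's inequality, this average satisfies
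\[
\binom RM^{-1}\sum_{\#I=M}\ \prod_{i\in I}w(\gamma_i^x)\leq\Big(\frac1R\sum_{i=1}^Rw(\gamma_i^x)\Big)^M\leq e^{M\beta}\quad\text{on } H_x.
\]
Finally, $\sum_x\PP{H_x}\leq1$ by \eqref{eq:unity} at level $k+M$.
\end{proof}

\begin{rem}
Write the right hand side of \eqref{eq:first} as $e^{\Lambda}$, and suppose that $\Lambda$ is large. The second term in Proposition~\ref{prop:com} is small once $s$ is a large multiple of $\sqrt{v\Lambda/k}$. The factor $e^{Ms}$ then has the same form as the Gaussian cost in the introduction, with $M\sqrt{v/k}$ in the role of $\|f\|$ and $\Lambda$ in the role of $\log(1/P)$. The factor $e^{Mp}$ will produce the constant in Theorem~\ref{thm:main}. We will therefore need a density with $v\Lambda\to0$.
\end{rem}

A crude choice of $w$ already bounds the number of sites whose local time is close to the maximum.

\begin{cor}
\label{cor:near}
For all large $K$ and all integers $1\leq u<K$,
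\[
\sum_x\PP{\sigma_{K-u}(x)\leq n_K,\ Z^x_{K-u}\leq u}\leq4\exp\left(K^{-0.34}u\right).
\]
\end{cor}

\begin{proof}
Let $p:=p(n_K)$ and $\tau:=K^{-0.34}$. By \eqref{eq:first} and \eqref{eq:pk}, the sum is at most $\exp(3K^{0.31}+pu)$. If $u\geq K^{0.655}$, this is at most $e^{\tau u}$, because $\tau u\geq K^{0.315}$ and $p=o(\tau)$.

If $u<K^{0.655}$, we apply Proposition~\ref{prop:com} at level $K-u$ with
\[
n=n_K,\qquad M=8u,\qquad w=4\cdot\ind_{\A_1},\qquad v=3,\qquad s=K^{-0.343}.
\]
Here $\Delta(y)$ is binomial with parameters $8u$ and $1/4$ if $|y|=1$, and zero otherwise. By Chebyshev's inequality, $\Delta<7u$ holds with probability at least $1/2$. This event is independent of the walk, and on it $Z^x_{K-u}\leq u$ implies $Z^x_{K-u}<M-\Delta$. Hence the sum is at most
\[
2\exp\left(8u(p+s+CK^{-0.345})\right)+2\exp\left(3K^{0.31}+pu-cK^{0.314}\right).
\]
For large $K$, this is at most $2e^{\tau u}+2$.
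\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1}}

We divide the levels into windows that are so short that most of them contain a single favourite site. Set
\[
m_k:=\lfloor k^{0.49}\rfloor,\qquad \mu_k:=m_k\sqrt{\pi/k},\qquad \eps_k:=m_kk^{-0.504},
\]
so that $\mu_k\to0$ and $\eps_k=o(\mu_k)$. We consider
\[
N_k:=V(k,k+m_k)\quad\text{and}\quad L_k:=\{X_l\neq X_k\text{ for all } l\geq k+m_k\}.
\]
First we bound $\E N_k-1$ from above, and then $\PP{L_k}$ from below. Both bounds equal $\mu_k+O(\eps_k)$. The theorem follows by summing over the windows. Throughout, $k$ is assumed to be large.

\subsection*{Upper bound for $\E N_k$}

We show in four steps that
\begin{equation}
\label{eq:upper}
\E N_k\leq1+\mu_k+C\eps_k.
\end{equation}
We abbreviate
\[
m:=m_k,\qquad M:=m+1,\qquad K:=k+M,\qquad n:=n_K,\qquad\tau:=K^{-0.34}.
\]

\emph{Step 1:}
We discard the event that too many sites are close to the maximum. Let
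\[
\Sigma:=\sum_{z\,:\,\xi(z,T_K)\geq1}e^{-\tau(K-\xi(z,T_K))}\quad\text{and}\quad G:=\{T_K\leq n,\ \Sigma\leq k^4\}.
\]
Exactly one site has local time $K$ at time $T_K$. A site $z$ with $\xi(z,T_K)=K-u$, where $1\leq u<K$, satisfies $\sigma_{K-u}(z)\leq T_K$ and $Z^z_{K-u}\leq u$. So Corollary~\ref{cor:near} gives $\EE{\Sigma\ind_{T_K\leq n}}\leq4K$. Together with \eqref{eq:Tupper}, this shows $\PP{G^c}\leq Ck^{-3}$.

Fix a level $l$, and let $\rho_1<\rho_2<\ldots$ be the times at which some site receives its $l$-th visit. The number of favourite sites at level $l$ is $\#\{i:\rho_i<T_{l+1}\}$. Given $\F_{\rho_i}$, we have $S_{\rho_i+2}=S_{\rho_i}$ with probability $1/4$, and in that case $T_{l+1}\leq\rho_i+2\leq\rho_{i+2}$. Hence
\[
\PP{\rho_{i+2}<T_{l+1}}\leq\tfrac34\,\PP{\rho_i<T_{l+1}}.
\]
So the number of favourite sites at level $l$ has a second moment that is bounded in $l$. It follows that $\E N_k^2\leq CM^2$, and by the Cauchy--Schwarz inequality,
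\begin{equation}
\label{eq:bad}
\EE{N_k\ind_{G^c}}\leq CMk^{-3/2}\leq C\eps_k.
\end{equation}

\emph{Step 2:}
We choose the law of the inserted excursions. Let $J$ be the integer with $k^{0.32}\leq2^J<2k^{0.32}$, let $r_i:=2^{2^i-1}$ for $0\leq i\leq J$, and let $a:=4(C_0+3)$. Set
\[
\theta_i:=a\sqrt{\tau2^i}\quad(0\leq i<J),\qquad\theta_J:=1-\sum_{i<J}\theta_i,\qquad
w:=\sum_{i=0}^J\theta_i\frac{\ind_{\A_{r_i}}}{Q(\A_{r_i})}.
\]
Since $\sum_{i<J}\theta_i\leq Ck^{-0.01}$, all the weights are positive, and $w$ is a probability density with $w\leq4$. The variance of $\ind_{\A_{r_i}}/Q(\A_{r_i})$ under $Q$ is $Q(\A_{r_i}^c)/Q(\A_{r_i})\leq C2^{-i}$, by Proposition~\ref{prop:exc}(b). The triangle inequality in $L^2(Q)$ gives
\begin{equation}
\label{eq:var}
Q((w-1)^2)\leq C\left(J\sqrt\tau+2^{-J/2}\right)^2\leq Ck^{-0.32}.
\end{equation}

Let $\Delta$ be defined from this $w$ and $M$ as in Proposition~\ref{prop:com}. It vanishes outside $D:=\{y:0<|y|\leq r_J\}$. We claim that
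\begin{equation}
\label{eq:drift}
1-Q(w\ell_y)=\sum_{i=0}^J\theta_i\left(1-Q(\ell_y\mid\A_{r_i})\right)\geq\frac a2\sqrt{\tau j(y)}\quad\text{for } y\in D.
\end{equation}
Indeed, all terms of the sum are non-negative by Proposition~\ref{prop:exc}(b). If $|y|=1$, the term $i=0$ equals $3\theta_0/4$. Otherwise $r_i<|y|\leq r_{i+1}$ for some $i<J$. Then the $i$-th term equals $\theta_i$, and $j(y)\leq2^{i+1}$.

\emph{Step 3:}
We compare $M-\Delta$ with the fluctuation of the field inside the window. Let
\[
g^x(y):=\max_{0\leq i\leq m}\left(Z_k^x(y)-Z_{k+i}^x(y)\right)=\max_{0\leq i\leq m}\sum_{l=k}^{k+i-1}\left(1-\ell_y(\gamma_l^x)\right).
\]
The field $g^x$ is bounded by $m$ and independent of $\F_{\sigma_k(x)}$. If $x$ is favourite at some level in $[k,k+m]$, then $Z_k^x\leq g^x$. We show that
\begin{equation}
\label{eq:site}
\PP{M-\Delta(y)\leq z\leq g^x(y)}\leq e^{\tau z-3\tau M}\quad\text{for all } y\in D,\ z\in\R.
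\end{equation}
Write $j=j(y)$, and set
\[
t:=\sqrt{\tau/j},\qquad b:=\frac a4M\sqrt{\tau j}.
\]
Since $\tau j\leq\tau2^J\leq2k^{-0.02}$, we have $\tau\leq t\leq c_0/j$. Moreover, $tb=(C_0+3)\tau M$ and $t^2j=\tau$.

If $z\geq b$, then Doob's inequality and Proposition~\ref{prop:exc}(a) for $Q'=Q$ give
\[
\PP{g^x(y)\geq z}\leq e^{-tb+C_0\tau m}\leq e^{-3\tau M}\leq e^{\tau z-3\tau M}.
\]
If $z<b$, we use that $\E\Delta(y)\leq M-2b$ by \eqref{eq:drift}. Proposition~\ref{prop:exc}(a) for $Q'=wQ$ gives
\[
\PP{\Delta(y)\geq M-z}\leq e^{-t(2b-z)+C_0\tau M}=e^{-t(b-z)-3\tau M}.
\]
As $t(b-z)\geq\tau(b-z)\geq-\tau z$, this proves \eqref{eq:site}.

\emph{Step 4:}
We sum over the sites. Consider the event
\[
F_x:=\Big\{\sigma_k(x)\leq n,\ Z_k^x\leq m,\ \sum_{y\in D}e^{\tau Z_k^x(y)}\leq2k^4e^{\tau M}\Big\}\in\F_{\sigma_k(x)}.
\]
Suppose that $G$ occurs and that $x$ is favourite at some level in $[k,k+m]$. Then $Z_k^x\leq g^x\leq m$ and $\sigma_k(x)<T_K\leq n$. In particular, $Z_k^x(y)\leq\xi(x+y,T_K)-K+M$. Treating separately the sites that are unvisited at time $T_K$, we find
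\[
\sum_{y\in D}e^{\tau Z_k^x(y)}\leq e^{\tau M}\Sigma+e^{-\tau k}\,\#D\leq2k^4e^{\tau M},
\]
because $\#D\leq\exp(Ck^{0.32})$ and $\tau k\geq ck^{0.66}$. So $F_x$ occurs.

On $F_x$, the inequality $Z_k^x(y)<M-\Delta(y)$ holds for every non-zero $y\notin D$. Therefore
\begin{align}
\label{eq:split}
\begin{aligned}
\EE{N_k\ind_G}\leq{}&\sum_x\PP{F_x,\ Z_k^x\leq g^x}\\
\leq{}&\sum_x\PP{\sigma_k(x)\leq n,\ Z_k^x<M-\Delta}\\
&+\sum_x\sum_{y\in D}\PP{F_x,\ M-\Delta(y)\leq Z_k^x(y)\leq g^x(y)}.
\end{aligned}
\end{align}

In the double sum, we condition on $\F_{\sigma_k(x)}$ and apply \eqref{eq:site}. Corollary~\ref{cor:near} with $u=M$ gives $\sum_x\PP{F_x}\leq4e^{\tau M}$. So the double sum is at most
\[
e^{-3\tau M}\cdot2k^4e^{\tau M}\cdot4e^{\tau M}=8k^4e^{-\tau M}\leq\eps_k,
\]
where we used $\tau M\geq ck^{0.15}$.

To the remaining sum in \eqref{eq:split}, we apply Proposition~\ref{prop:com} with $v=Ck^{-0.32}$ from \eqref{eq:var} and $s=k^{-0.504}$. By \eqref{eq:pk}, the second term in that proposition is at most
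\[
\exp\left(3K^{0.31}+Mp(n)-ck^{0.312}\right)\leq\eps_k.
\]
Since $p(n)=\sqrt{\pi/k}+O(k^{-0.69})$ and $M/k=O(k^{-0.51})$, the first term equals $\exp(\mu_k+O(\eps_k))$. This is $1+\mu_k+O(\eps_k)$, as $\mu_k^2=O(\eps_k)$. In view of \eqref{eq:bad}, the proof of \eqref{eq:upper} is complete.

\subsection*{Lower bound for $\PP{L_k}$}

Let $k':=k+\lceil k^{0.9}\rceil$. Let $B_k$ be the event that one of the first $m_k$ excursions from $X_k$ after time $T_k$ lasts longer than $n_{k'}$. By the strong Markov property, $B_k$ is independent of $\F_{T_k}$. By \eqref{eq:pk}, $p(n_{k'})=\sqrt{\pi/k}+O(k^{-0.6})$, so that
\begin{equation}
\label{eq:B}
\PP{B_k}=1-(1-p(n_{k'}))^{m_k}=\mu_k+O(\eps_k).
\end{equation}

Suppose that $B_k\setminus L_k$ occurs and that $T_l\leq n_l$ for all $l\geq k$. Then $\sigma_l(X_k)=T_l\leq n_l$ for some $l\geq k+m_k$, and $B_k$ forces $l>k'$. For this $l$, each of the first $l-k$ excursions from $X_k$ after $T_k$ lasts at most $n_l$. For $l>k'$ we have $l-k\geq l^{0.9}/2$ and $p(n_l)\geq l^{-1/2}$. Using also \eqref{eq:Tupper}, we get
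\begin{equation}
\label{eq:BL}
\PP{B_k\setminus L_k}\leq2^{1-k}+\sum_{l>k'}\exp\left(-l^{0.4}/2\right)\leq\eps_k.
\end{equation}
Hence
\begin{equation}
\label{eq:lower}
\PP{L_k}\geq\mu_k-C\eps_k.
\end{equation}

\subsection*{Growth rate of $\alpha(n)$}

The event $L_k$ depends on the whole future of the walk, so we pass to
\[
A_k:=\{X_{k+m_k}\neq X_k\}\in\F_{T_{k+m_k}}.
\]
We have $\ind_{L_k}\leq\ind_{A_k}\leq N_k-1$. By \eqref{eq:BL}, $\PP{B_k\setminus A_k}\leq\eps_k$. Together with \eqref{eq:upper} and \eqref{eq:B}, this gives
\[
\PP{A_k\setminus B_k}=\PP{A_k}-\PP{B_k}+\PP{B_k\setminus A_k}\leq C\eps_k.
\]
Since $B_k$ is independent of $\F_{T_k}$, it follows that $\E\left|\PP{A_k\mid\F_{T_k}}-\mu_k\right|\leq C\eps_k$. Combining this with \eqref{eq:upper} and \eqref{eq:lower}, we see that the non-negative random variable
\[
W_k:=\left(N_k-1-\ind_{L_k}\right)+\left|\PP{A_k\mid\F_{T_k}}-\mu_k\right|
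\]
satisfies
\begin{equation}
\label{eq:W}
\E W_k\leq C\eps_k.
\end{equation}

Fix a large $k_0$, and let $k_{i+1}:=k_i+m_{k_i}$. For every $I\geq1$,
\begin{equation}
\label{eq:sandwich}
\sum_{i<I}\ind_{L_{k_i}}\leq V(k_0,k_I)-1\leq\sum_{i<I}(N_{k_i}-1).
\end{equation}
The lower bound holds because $X_{k_I}$ and the sites $X_{k_i}$, $i<I$, for which $L_{k_i}$ occurs are all different. The upper bound holds because, for $i\geq1$, the site $X_{k_i}$ is counted in both $N_{k_{i-1}}$ and $N_{k_i}$.

The random variables $Y_i:=\ind_{A_{k_i}}-\P(A_{k_i}\mid\F_{T_{k_i}})$ are martingale differences with $\E Y_i^2\leq\PP{A_{k_i}}\leq C\mu_{k_i}$. By \eqref{eq:sandwich},
\begin{equation}
\label{eq:error}
\Big|V(k_0,k_I)-1-\sum_{i<I}\mu_{k_i}\Big|\leq\Big|\sum_{i<I}Y_i\Big|+\sum_{i<I}W_{k_i}.
\end{equation}
Since $m_{k_i}=k_{i+1}-k_i\leq k_i$, we have
\[
\sum_i\frac{\E W_{k_i}}{k_i^{0.497}}\leq C\sum_{l\geq1} l^{-1.001}<\infty,\qquad
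\sum_i\frac{\E Y_i^2}{k_i^{0.994}}\leq C\sum_{l\geq1} l^{-1.494}<\infty.
\]
So the series $\sum_iW_{k_i}k_i^{-0.497}$ and $\sum_iY_ik_i^{-0.497}$ converge almost surely. By Kronecker's lemma, the right hand side of \eqref{eq:error} is almost surely $o(k_I^{0.497})$.

Furthermore, $\mu_{k_i}=2\sqrt{\pi k_{i+1}}-2\sqrt{\pi k_i}+O(\eps_{k_i})$, and thus $\sum_{i<I}\mu_{k_i}=2\sqrt{\pi k_I}+O(k_I^{0.496})$. Now $V(1,k_0)$ is finite, $V(1,k)$ is non-decreasing in $k$, and $\sqrt{k_{I+1}}-\sqrt{k_I}\to0$. We conclude that
\[
V(1,k)=2\sqrt{\pi k}+O(k^{0.497})\quad\text{almost surely.}
\]

Finally, let $k=\xi^*(n)$. Then $V(1,k-1)\leq\alpha(n)\leq V(1,k)$. Also $T_k\leq n<T_{k+1}$, so \eqref{eq:Tk} gives $\sqrt{\pi k}=\log n+O(k^{0.31})$. Therefore, almost surely,
\[
\alpha(n)=2\log n+O\left((\log n)^{0.994}\right).
\]

\section{\texorpdfstring{Proof of Theorem~\ref{thm:poisson}}{Proof of Theorem 2}}

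We use the windows of Section 3, now started at $k_0=k$. Choose $I=I(k)$ such that $k_I\leq k+t\sqrt{k/\pi}<k_{I+1}$. As $k\to\infty$,
\[
\sum_{i<I}\mu_{k_i}\to t,\qquad\max_{i\leq I}\mu_{k_i}\to0,\qquad\sum_{i\leq I}\eps_{k_i}\to0.
\]
The variable $V(k,k+t\sqrt{k/\pi})$ differs from $V(k_0,k_I)$ by at most $N_{k_I}-1$, whose mean tends to zero by \eqref{eq:upper}. By \eqref{eq:sandwich}, $V(k_0,k_I)-1$ differs from $\sum_{i<I}\ind_{A_{k_i}}$ by at most $\sum_{i<I}W_{k_i}$, whose mean tends to zero by \eqref{eq:W}. It therefore suffices to find the limit law of $\sum_{i<I}\ind_{A_{k_i}}$.

Fix $z\in(0,1)$, and let $\varphi_i$ be the expectation of $z^{\sum_{l<i}\ind_{A_{k_l}}}$, so that $\varphi_0=1$. Conditioning on $\F_{T_{k_i}}$ and using \eqref{eq:W}, we obtain
\[
\left|\varphi_{i+1}-\left(1-(1-z)\mu_{k_i}\right)\varphi_i\right|\leq C\eps_{k_i}.
\]
Iterating this estimate gives
\[
\varphi_I=\prod_{i<I}\left(1-(1-z)\mu_{k_i}\right)+o(1)\to e^{-(1-z)t},\quad\text{as}\quad k\to\infty.
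\]
The limit is the generating function of the Poisson law with mean $t$, which proves the theorem.

\end{document}
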